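\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{Th}{Theorem}
\newtheorem{Coro}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\pc}{^{\wedge}_p}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\holim}{\operatornamewithlimits{holim}}

\begin{document}

\begin{abstract}
Let $S$ be a Sylow $p$-subgroup of a finite group $G$. A complex vector bundle over $BG$ determines a representation of $S$ that is stable under fusion, and every stable representation arises in this way once enough copies of the regular representation are added. We show, for every prime $p$, that some stable representations do not themselves come from vector bundles. Adding trivial summands does not help, and the least multiple that comes from a bundle cannot be bounded in terms of $p$.

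The groups involved are extensions, which we treat as fibre bundles. For $p=2$ we replace the fibre by a space equivalent to the nerve of a locality, and determine exactly which representations in our family come from bundles.
\end{abstract}

\title{Stable representations that do not come from vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

The study of vector bundles over the classifying space of a finite group $G$ goes back to Adams \cite{Adams}. For a $p$-group, Dwyer and Zabrodsky \cite{DZ} proved that these bundles are the same as representations. In general, a bundle over $BG$ therefore determines a complex representation $\rho$ of a Sylow $p$-subgroup $S$. This representation is \emph{stable}: its character agrees on elements of $S$ that are conjugate in $G$. We call $\rho$ \emph{realizable} if it comes from a bundle over $BG$ in this way.

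Is every stable representation realizable? Several positive results exist. Jackowski and Oliver \cite{JO} proved that the Grothendieck group of bundles over $BG$ is the inverse limit of the representation rings of the subgroups of prime power order. Cantarero, Castellana and Morales \cite{CCM} showed, for all $p$-local finite groups, that a stable representation becomes realizable after adding copies of the regular representation. Jackson \cite{Jackson} obtained a positive answer, with no stabilization, for groups of rank at most two. In general there is a sequence of obstructions in higher limits, as in \cite{JMO1, JMO2}. To our knowledge, it has not been decided whether they can ever prevent realization. We show that they can. Write $v_p$ for the $p$-adic valuation.

\begin{Th}\label{ThmA}
Let $p$ be a prime and let $r\geq 1$. There are a finite group $G$ and a stable representation $\rho$ of a Sylow $p$-subgroup of $G$, of degree $(p^2-1)^{2r+1}$, with the following property. If $m\rho\oplus\C^d$ is realizable for some $m\geq 1$ and $d\geq 0$, then
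$$(p-1)\,v_p(m)\geq r.$$
In particular, $\rho$ is not realizable.
\end{Th}

Here $\C^d$ is the trivial representation of degree $d$. Since $d$ is arbitrary, the failure can be stated in terms of $K(BG)=[BG,\Z\times BU]$.

\begin{Coro}\label{CorB}
Each of these groups $G$ has a virtual representation $\vartheta$ such that
\begin{enumerate}[(i)]
\item $\vartheta$ restricts to an actual representation of every nilpotent subgroup, and $\Lambda^j\vartheta=0$ for all $j>\dim\vartheta$; and
\item the class of $\vartheta$ in $K(BG)$ is not of the form $[E]-d$, with $E$ a vector bundle over $BG$ and $d\in\Z$.
\end{enumerate}
\end{Coro}

Thus a class that is formally finite dimensional in the sense of \cite{Adams} need not be stably a vector bundle.

For $p=2$ our bound is exact. Let $G\leq PGL_2(9)^k$ be the group of tuples whose entries all lie in the same coset of $PSL_2(9)\cong A_6$. To each function $f\colon\{0,1\}^k\to\Z/2$ we attach a stable representation $\rho_f$ of degree $3^k$, and distinct functions give non-isomorphic representations.

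\begin{Th}\label{ThmC}
For these groups, the following holds.
\begin{enumerate}[(i)]
\item $\rho_f$ is realizable if and only if $f$ is a polynomial of degree at most $2$.
\item If $k=2r+1$ and $f=x_1\cdots x_k$, then $m\rho_f$ is realizable if and only if $2^r$ divides $m$.
\end{enumerate}
\end{Th}

The smallest non-realizable example in this family has degree $27$, for a group of shape $(A_6)^3.2$. For odd $p$ we do not determine the exact set of realizable multiples.

Our construction is related to the extension theory of Gonz\'alez \cite{Gonzalez}, developed further in \cite{BG}. In that theory an extension is a fibre bundle whose fibre is the nerve of a partial group. A group extension can be traded for a bundle whose fibre is a locality in the sense of Chermak \cite{Chermak}, without changing the $p$-completion. Representations of a locality can be deformed, while those of a finite group cannot. The monodromy of the bundle acts on these deformations. In our proofs, the problem turns into one about equivariant bundles over a product of graphs, where a Borsuk--Ulam argument applies.

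Some ingredients have precedents. Products of groups were used in \cite{JMO2} to show that maps between classifying spaces of compact Lie groups are not determined by such restrictions. Degrijse and Leary \cite{DL} found compatible families of representations of the finite subgroups of an infinite group that do not come from equivariant bundles over its classifying space for proper actions. Their examples fail even for virtual bundles, which \cite{JO} excludes in our setting. The simplest case of Lemma \ref{cube} is the parity constraint for bundles over a $3$-torus with inversion, familiar in band theory \cite{TZMV}. The Clifford construction in Section \ref{Sloc} is that of \cite{ABS}.

\emph{Organization of the paper.} Section \ref{Sback} collects the facts on classifying spaces that we use. In Section \ref{Sext} we define the groups and the representations. In Section \ref{Smult} we pass from a bundle over $BG$ to a bundle over a product of graphs. Section \ref{Scube} studies the latter and proves Theorem \ref{ThmA}. In Section \ref{Sloc} we reverse the construction for $p=2$ and prove Theorem \ref{ThmC}. Section \ref{Sapp} contains the proof of Corollary \ref{CorB}.

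\section{Background on bundles over classifying spaces}\label{Sback}

We write $X\pc$ for the Bousfield--Kan $p$-completion \cite{BK} and $X_{hG}$ for the Borel construction. A representation $\tau$ of degree $n$ of a group $P$ induces a map $B\tau\colon BP\to BU(n)$, and we use the same symbol for its composite with the completion map. The following is \cite[Theorem 1.1]{DZ}, in the form given in \cite[Theorem 3.2]{JMO1}.

\begin{thm}\label{DZ}
Let $P$ be a finite $p$-group. The assignment $\tau\mapsto B\tau$ is a bijection from the isomorphism classes of representations of degree $n$ to $[BP,BU(n)]$, and also to $[BP,BU(n)\pc]$. For each $\tau$, the natural map
$$B\Aut_P(\tau)\longrightarrow \Map(BP,BU(n)\pc)_{B\tau}$$
is a mod $p$ homology equivalence, and its target is $p$-complete.
\end{thm}

We need a version that is strictly functorial. Let $G$ be a finite group. Let $\Gr$ be the $G$-space of $n$-planes in $\C[G]^{\infty}$, with tautological bundle $\gamma$, and fix a map $\Gr_{hG}\to BU(n)$ classifying $\gamma_{hG}$. Composition with it gives a map
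\begin{equation}\label{theta}
\theta\colon \Map_G(O,\Gr)\longrightarrow \Map(O_{hG},BU(n)\pc),
\end{equation}
natural in the $G$-orbit $O$. If $O=G/P$, the source is $\Gr^P$. It has one component for each representation $\tau$ of $P$ of degree $n$, and that component is a model for $B\Aut_P(\tau)$. When $P$ is a $p$-group, $\theta$ is the map of Theorem \ref{DZ} on each component.

\begin{lmm}\label{local}
Let $S$ be a Sylow $p$-subgroup of $G$. A representation $\rho$ of $S$ of degree $n$ is realizable if and only if $B\rho$ extends, up to homotopy, to a map $BG\to BU(n)\pc$.
\end{lmm}

\begin{proof}
The fibre of $BU(n)\to\prod_\ell BU(n)^\wedge_\ell$ is connected and has uniquely divisible homotopy groups. By obstruction theory,
$$[B\Gamma,BU(n)]\cong\prod_\ell\,[B\Gamma,BU(n)^\wedge_\ell]$$
for every finite group $\Gamma$. Apply this to $G$ and to $S$, using constant maps at the primes $\ell\neq p$. For $S$, the factors with $\ell\neq p$ are trivial.
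\end{proof}

\section{An extension and its stable representations}\label{Sext}

\begin{hyp}\label{hyp}
Fix a prime $p$ and a prime power $q\equiv 1 \pmod{p^3}$. The following notation is used in the rest of the paper.
\begin{enumerate}[(a)]
\item $H=PGL_p(q)$ and $L=PSL_p(q)$. We identify $H/L\cong\F_q^\times/(\F_q^\times)^p$ with the group $C$ of complex $p$-th roots of unity. Both the projection $H\to C$ and the inclusion $C\to\C^\times$ are denoted by $\lambda$.
\item $\mu$ is the Sylow $p$-subgroup of $\F_q^\times$, and $\zeta\in\mu$ has order $p$. We fix an embedding $\mu\subset\C^\times$.
\item The matrices $a$ and $b$ are given by $ae_j=\zeta^je_j$ and $be_j=e_{j+1}$, for $j\in\Z/p$.
\item $T\leq H$ is the image of the group of diagonal matrices with entries in $\mu$. We set $W=T\langle b\rangle$, $W_0=W\cap L$, and $V=\langle a,b\rangle\leq W$.
\end{enumerate}
\end{hyp}

A comparison of orders shows that $W$ is a Sylow $p$-subgroup of $H$. The determinants of $a$ and $b$ are $\pm1$, hence $p$-th powers. Thus $V\cong (\Z/p)^2$ is contained in $W_0$.

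Through the embedding $\mu\subset\C^\times$, the group $W$ acts by conjugation on the complex $p\times p$ matrices of trace zero. Call this representation $\alpha$. It splits as
$$\alpha=\alpha_0\oplus\alpha_1,$$
where $\alpha_0$ consists of the diagonal matrices and $\alpha_1$ of the matrices with zero diagonal. We use the same symbol for a representation and its character.

\begin{lmm}\label{chars}
Let $g,g'\in W$ be conjugate in $H$. Then $\alpha(g)=\alpha(g')$. If $g\notin L$, then also $\alpha_0(g)=\alpha_0(g')$ and $\alpha_1(g)=\alpha_1(g')$.
\end{lmm}

\begin{proof}
In the basis of matrix units, an element of $W$ acts on $M_p(\F_q)$ and on $M_p(\C)$ by the same monomial matrix with entries in $\mu$. Hence $\alpha+1$ is the restriction to $W$ of a Brauer character of the $H$-module $M_p(\F_q)$. This proves the first claim.

The character $\alpha_0$ equals $p-1$ on $T$ and $-1$ outside $T$. Let $g\in W\setminus W_0$. If $g\notin T$, then a monomial lift of $g$ has characteristic polynomial $z^p-c$, where $(-1)^{p-1}c$ is its determinant. So $c$ is not a $p$-th power, and $g$ fixes no line in $\F_q^p$. Thus $g\in T$ if and only if $g$ fixes a line, a condition invariant under conjugation in $H$. The second claim follows.
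\end{proof}

By this lemma, $\alpha$ extends uniquely to a class function on the $p$-elements of $H$.

Let $\sigma_0\subseteq\alpha_0$ be the line $\C a$. Let $\sigma_1\subseteq\alpha_1$ be the span of the matrix units $E_{j+1,j}$, which contains $b$. Both subspaces are $W$-invariant. Let $\chi_0$ and $\chi_1$ be the characters by which $V$ acts on $\C a$ and $\C b$.

\begin{lmm}\label{constituents}
The following holds.
\begin{enumerate}[(i)]
\item $\alpha|_V$ is the sum of the nontrivial characters of $V$, each occurring once.
\item $\sigma_0|_{W_0}$ and $\sigma_1|_{W_0}$ are irreducible and nontrivial, and each occurs once in $\alpha|_{W_0}$.
\item There is $w\in N_H(V)$ such that $\chi_1(w^{-1}vw)=\chi_0(v)$ for all $v\in V$.
\end{enumerate}
\end{lmm}

\begin{proof}
We have $ab=\zeta ba$. So the matrices $a^ib^j$ with $(i,j)\neq(0,0)$ form a basis of $\alpha$ on which $V$ acts by distinct nontrivial characters. This proves (i).

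For (ii), it now suffices to prove that $\sigma_1|_{W_0}$ is irreducible. The group $T\cap L$ acts on $E_{j+1,j}$ by the character $t\mapsto t_{j+1}/t_j$. Let $u\in\mu$ have order $p^2$, so that $u$ is a $p$-th power. The diagonal matrix with $u$ in position $j+1$ and $1$ elsewhere defines an element of $T\cap L$. On it, the $j$-th character has value $u$, and the others have value $1$ or $u^{-1}$. So the $p$ characters are distinct. As $b$ permutes them transitively, $\sigma_1|_{W_0}$ is irreducible.

For (iii), take $w=(\zeta^{ij})\in GL_p(q)$. Then $wbw^{-1}=a$ and $waw^{-1}=b^{-1}$. Conjugating the identity $vav^{-1}=\chi_0(v)a$ by $w^{-1}$ gives the claim.
\end{proof}

\begin{defi}\label{defG}
For $k\geq1$, set
$$G=\{(g_1,\dots,g_k)\in H^k \mid \lambda(g_1)=\dots=\lambda(g_k)\},\qquad N=L^k,\qquad S=G\cap W^k.$$
The common value of the $\lambda(g_i)$ defines a character $\lambda$ of $G$, and an extension
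$$N\longrightarrow G\stackrel{\lambda}{\longrightarrow} C.$$
For a function $f\colon\{0,1\}^k\to\Z/p$, define a representation of $S$ by
$$\rho_f=\bigoplus_{x\in\{0,1\}^k}\lambda^{f(x)}\otimes(\alpha_{x_1}\boxtimes\dots\boxtimes\alpha_{x_k}).$$
\end{defi}

Since $G$ is normal in $H^k$, the group $S$ is a Sylow $p$-subgroup of $G$. The degree of $\rho_f$ is $(p^2-1)^k$, and its restriction to $S\cap N=W_0^k$ is $\alpha^{\boxtimes k}$. Set $\sigma_x=\sigma_{x_1}\boxtimes\dots\boxtimes\sigma_{x_k}$. By Lemma \ref{constituents}(ii),
\begin{equation}\label{readf}
\Hom_{S\cap N}(\sigma_x,\rho_f)\cong\lambda^{f(x)}
\end{equation}
as representations of $S/(S\cap N)=C$, acting by conjugation. In particular, $\rho_f$ determines $f$.

\begin{prop}\label{stable}
Every $\rho_f$ is stable.
\end{prop}

\begin{proof}
Let $g,g'\in S$ be conjugate in $G$. Then $\lambda(g)=\lambda(g')$, and each $g_i$ is conjugate to $g_i'$ in $H$. If $\lambda(g)=1$, then $\rho_f(g)=\prod_i\alpha(g_i)$, and the first part of Lemma \ref{chars} applies. Otherwise no $g_i$ lies in $L$. Then the second part shows that each summand of $\rho_f$ has the same trace at $g$ and at $g'$.
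\end{proof}

\section{Multiplicity bundles}\label{Smult}

We regard the extension of Definition \ref{defG} as a fibre bundle $BN\to BG\to BC$. In this section we replace its fibre by a product of graphs, and carry vector bundles along.

Consider the $H$-poset
$$\XX=H/V\;\sqcup\;(H/W\times\{0,1\}),$$
whose only strict relations are $gV<(gW,0)$ and $gV<(gwW,1)$. These are well defined because $w$ normalizes $V$. Define $H$-equivariant vector bundles $H\times_V\chi_0$ over $H/V$, and $H\times_W\sigma_i$ over $H/W\times\{i\}$. The two relations are covered by the injective linear maps
$$[g,z]\longmapsto[g,za]\qquad\text{and}\qquad[g,z]\longmapsto[gw,zb]\qquad(z\in\C).$$
The second one is well defined by Lemma \ref{constituents}(iii). We obtain an $H$-equivariant functor $\xi$ from $\XX$ to vector spaces.

Since $V\leq L$ and $H=LW$, the orbit poset is
$$\YY=\XX/L=C\sqcup\{y_0,y_1\},$$
and every element of $C$ lies below both $y_0$ and $y_1$. Its realization $Y$ consists of $p$ arcs from $y_0$ to $y_1$. The group $C$ fixes the end points and permutes the arcs freely. We let $C$ act diagonally on $Y^k$. The fixed points are the $y_x=(y_{x_1},\dots,y_{x_k})$, for $x\in\{0,1\}^k$.

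\begin{prop}\label{mult}
Suppose that $m\rho_f\oplus\C^d$ is realizable. Then there is a map
$$(Y^k)_{hC}\longrightarrow BU(m)\pc$$
whose restriction to $\{y_x\}_{hC}=BC$ is homotopic to $B(m\lambda^{f(x)})$, for every $x\in\{0,1\}^k$.
\end{prop}

\begin{proof}
Write $\tau=m\rho_f\oplus\C^d$, let $n$ be its degree, and fix a map $e\colon BG\to BU(n)\pc$ extending $B\tau$ up to homotopy. By stability, $\tau$ determines an isomorphism class of representations $\tau_P$ of every $p$-subgroup $P\leq G$, and $e|_{BP}\simeq B\tau_P$. If $P\leq N$, the character of $\tau_P$ is $g\mapsto m\prod_i\alpha(g_i)+d$.

\textbf{Step 1.} A diagram of orbits. Let $\DD$ be the category with object set $\YY^k$ in which a morphism $c\to c'$ is an element $s\in C$ with $sc\leq c'$. By Thomason's theorem \cite{Thomason}, $|\DD|\simeq(Y^k)_{hC}$. Under this equivalence, the full subcategory $\DD_x$ on the object $y_x$ corresponds to $\{y_x\}_{hC}$.

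For $c\in\YY^k$, let $X_c\subseteq\XX^k$ be its preimage, which is an $N$-orbit. If $c\leq c'$, each element of $X_c$ lies below exactly one element of $X_{c'}$. Set
$$O(c)=\{(t,u)\in C\times\XX^k\mid u\in X_{tc}\},$$
with the action $g(t,u)=(\lambda(g)t,gu)$. This is a $G$-orbit. A morphism $s\colon c\to c'$ induces the $G$-map
$$O(c)\longrightarrow O(c'),\qquad (t,u)\longmapsto(ts^{-1},u'),$$
where $u'$ is the element of $X_{ts^{-1}c'}$ above $u$. This makes $O$ a functor on $\DD$.

Let $\xi_c$ be the $G$-vector bundle over $O(c)$ whose fibre at $(t,u)$ is $\xi(u_1)\otimes\dots\otimes\xi(u_k)$. The maps $O(c)\to O(c')$ are covered, functorially, by fibrewise injective $G$-maps $\xi_c\to\xi_{c'}$.

The stabilizer $P$ of a point of $O(c)$ is conjugate in $H^k$ to a product of copies of $V$ and $W_0$. The same conjugation identifies the fibre of $\xi_c$ with an external product of copies of $\chi_0$, $\sigma_0$ and $\sigma_1$, and it preserves the class function $\prod_i\alpha(g_i)$. By Lemma \ref{constituents},
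\begin{itemize}
\item[($*$)] this fibre is an irreducible representation of $P$, of multiplicity exactly $m$ in $\tau_P$.
\end{itemize}

\textbf{Step 2.} The point defined by $e$. Let
$$F(c)\subseteq\Map_G(O(c),\Gr)\qquad\text{and}\qquad F'(c)\subseteq\Map(O(c)_{hG},BU(n)\pc)$$
be the components corresponding to $\tau_P$. These are contravariant functors on $\DD$. By Theorem \ref{DZ}, the map (\ref{theta}) gives natural weak equivalences
$$F(c)\pc\longrightarrow F'(c)\pc\longleftarrow F'(c).$$
The composites $O(c)_{hG}\to BG\stackrel{e}{\to}BU(n)\pc$ are strictly compatible, so they define a point of $\holim F'$. Hence $e$ determines a component $[e]$ of $\holim F\pc$.

\textbf{Step 3.} Taking multiplicities. Let $M(c)$ be the vector bundle over $F(c)$ whose fibre at $\phi$ is the space of equivariant bundle maps
$$\Hom_G(\xi_c,\phi^*\gamma).$$
By ($*$), it has rank $m$. For a morphism $s\colon c\to c'$, precomposition with $\xi_c\to\xi_{c'}$ gives a bundle map $s^*\colon M(c')\to M(c)$ covering $F(c')\to F(c)$.

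This map is injective on fibres. Indeed, the fibres of $\xi_{c'}$ are irreducible, so a nonzero equivariant map out of $\xi_{c'}$ is fibrewise injective, and it remains nonzero on $\xi_c$. Since the ranks agree, $s^*$ is an isomorphism on fibres.

The frame bundles $\mathrm{Fr}(c)$ of the $M(c)$ therefore form a diagram of principal $GL_m(\C)$-bundles. This yields natural maps
$$F(c)\stackrel{\simeq}{\longleftarrow}\mathrm{Fr}(c)\times_{GL_m(\C)}EGL_m(\C)\longrightarrow BGL_m(\C)\simeq BU(m),$$
where the last diagram is constant. After completing and taking homotopy limits, we get a map
$$\holim F\pc\longrightarrow\Map(|\DD|,BU(m)\pc).$$
Here we identify $|\DD^{\mathrm{op}}|$ with $|\DD|$, so that transport along $s$ is $(s^*)^{-1}$. Let $e'\colon|\DD|\to BU(m)\pc$ represent the image of $[e]$.

\textbf{Step 4.} The fixed points. The constructions above commute with restriction from $\DD$ to $\DD_x$. We have $X_{y_x}=(H/W)^k=G/S$, so $O(y_x)=C\times G/S$. The automorphism group $C$ of $y_x$ acts freely on this orbit, with quotient $G/S$. Hence the homotopy limit of $F'$ over $\DD_x$ is a union of components of $\Map(BS,BU(n)\pc)$. The point given by $e$ is $e|_{BS}\simeq B\tau$.

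Choose a $G$-map $G/S\to\Gr$ along which $\gamma$ pulls back to $G\times_S\tau$. Its composite $\phi\colon O(y_x)\to\Gr$ is a $C$-fixed point of $F(y_x)$, and the resulting point of $\Map(BS,BU(n)\pc)$ is also homotopic to $B\tau$. So we may use $\phi$ in place of $e$ to compute $e'$ on $|\DD_x|$. It follows that this restriction is induced by the representation of $C$ on the fibre of $M(y_x)$ at $\phi$.

Evaluation at $(1,S)\in O(y_x)$ identifies that fibre with $\Hom_{S\cap N}(\sigma_x,\tau)$. If $g\in S$ and $\lambda(g)=s$, then $(s,S)=g(1,S)$. So $(s^*)^{-1}$ acts as conjugation by $g$. As $\sigma_x$ is nontrivial on $S\cap N$, formula (\ref{readf}) shows that the representation is $m\lambda^{f(x)}$.
\end{proof}

\section{Bundles over products of graphs}\label{Scube}

Let $K_p^*$ be the cohomology theory represented by the $p$-completed complex $K$-theory spectrum. A map to $BU(m)\pc$ defines a class in $K_p^0$, and $K_p^0(A)=K(A)\otimes\Z_p$ for a finite complex $A$. Let $I=(\lambda-1)$ be the augmentation ideal of the representation ring $R(C)$. For $x\in\{0,1\}^k$, write $|x|=\sum_i x_i$.

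\begin{lmm}\label{cube}
Let $k=2r+1$ and $\kappa\in K^0_p((Y^k)_{hC})$. Suppose that for each $x$ the restriction of $\kappa$ to $\{y_x\}_{hC}$ is the image of some $\nu_x\in R(C)$. Then
$$\nu=\sum_{x\in\{0,1\}^k}(-1)^{k-|x|}\,\nu_x$$
belongs to $I^{r+1}$.
\end{lmm}

\begin{proof}
Write $h(A,A')=K_p^0(A_{hC},A'_{hC})$ for a pair of $C$-complexes. Let $\pi_i\colon Y^k\to Y^k$ replace the $i$-th coordinate by $y_0$, and set
$$\kappa'=\prod_{i=1}^k(1-\pi_i^*)\,\kappa.$$
The restriction of $\kappa'$ to the fixed point $y=(y_1,\dots,y_1)$ is the image of $\nu$.

The map $\pi_i$ retracts the pair $(Y,y_0)^{i-1}\times Y^{k-i+1}$ onto the subpair where the $i$-th coordinate is $y_0$. So $1-\pi_i^*$ takes the group $h$ of this pair into the image of $h((Y,y_0)^i\times Y^{k-i})$. By induction, $\kappa'$ comes from $h((Y,y_0)^k)$. Thus it vanishes on the subspace $Y'\subseteq Y^k$ of points with some coordinate equal to $y_0$.

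Let $J$ be the join of $k$ copies of $C$. Parametrize the arc through $t\in C$ by $\ell_t\colon[0,1]\to Y$, from $y_1$ to $y_0$, compatibly with the action of $C$. The formula
$$\Big(\sum_i s_it_i,\;z\Big)\longmapsto\Big(\ell_{t_i}\big(zs_i/\max_j s_j\big)\Big)_{1\leq i\leq k},\qquad z\in[0,1],$$
is an equivariant homotopy from the constant map $J\to\{y\}$ to a map $J\to Y'$. Therefore $\nu$ vanishes in $h(J)$.

Give the unit sphere $S^{2r+1}$ of $(r+1)\lambda$ its standard free cell structure, with one orbit of cells in each dimension, and let $\Sigma$ be its $2r$-skeleton. The join $J$ is $(2r-1)$-connected, so there is a $C$-map $\Sigma\to J$. Hence $\nu$ vanishes in $K(\Sigma/C)\otimes\Z_p$.

By the Thom isomorphism, $K(S^{2r+1}/C)=R(C)/I^{r+1}$; see \cite[\S2.7]{AtiyahK}. This group injects into $K(\Sigma/C)$, since the only remaining cell has odd dimension. It is the sum of $\Z$ and a finite $p$-group, so it also injects into $K(\Sigma/C)\otimes\Z_p$. Thus $\nu\in I^{r+1}$.
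\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
Choose $q$ as in Hypothesis \ref{hyp}. Let $k=2r+1$, $f=x_1\cdots x_k$ and $\rho=\rho_f$. This representation is stable by Proposition \ref{stable}.

Suppose that $m\rho\oplus\C^d$ is realizable. By Proposition \ref{mult} and Lemma \ref{cube}, the ideal $I^{r+1}$ contains
$$\sum_x(-1)^{k-|x|}\,m\lambda^{f(x)}=m(\lambda-1).$$
The ideal $I$ is free on the generator $\lambda-1$ as a module over
$$R(C)/(1+\lambda+\dots+\lambda^{p-1})\cong\Z[\zeta].$$
It follows that $(\zeta-1)^r$ divides $m$ in $\Z[\zeta]$. Since $(p)=(\zeta-1)^{p-1}$, this means that $(p-1)v_p(m)\geq r$.
\end{proof}

\begin{cor}\label{quadratic}
For any $p$ and $k$, if $\rho_f$ is realizable, then the multilinear polynomial over $\Z/p$ that represents $f$ has degree at most $2$.
\end{cor}

\begin{proof}
Choose three coordinates, and fix the others at values in $\{0,1\}$. Restrict the map of Proposition \ref{mult} to the corresponding copy of $Y^3$, and apply Lemma \ref{cube} with $r=1$. The isomorphism $I/I^2\cong\Z/p$ takes $\lambda^j-1$ to $j$. So the alternating sum of $f$ over the eight vertices of this face is zero. Thus all third differences of $f$ in distinct variables vanish.
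\end{proof}

\section{Bundles over an extension of localities}\label{Sloc}

In this section $p=2$ and $q=9$. Thus $L\cong A_6$, the groups $W$ and $W_0$ are dihedral of orders $16$ and $8$, and $Y$ is a circle on which $C$ acts by a reflection.

The nontrivial radical $2$-subgroups of $L$ are its $45$ Sylow subgroups and its $30$ four-subgroups. Let $Z$ be the graph of inclusions between them. The group $W$ interchanges the two four-subgroups of $W_0$, so $H$ is transitive on the four-subgroups of $L$. Hence $Q=N_H(V)$ has order $24$, and it equals $N_L(V)\cong\Sigma_4$. As an $H$-graph, $Z$ has vertex set $H/W\sqcup H/Q$ and edge set $H/W_0$.

For a finite group of order divisible by $p$, the complex of nontrivial radical $p$-subgroups is equivariantly homotopy equivalent to the complex of all nontrivial $p$-subgroups. Its Borel construction has the mod $p$ homology of the group; see \cite{Dwyer} or \cite{BS}. So $Z_{hL}\to BL$ is a mod $2$ homology equivalence. Comparing the two fibre bundles
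$$(Z_{hL})^k\to(Z^k)_{hG}\to BC\qquad\text{and}\qquad BN\to BG\to BC,$$
we deduce that
\begin{equation}\label{ample}
(Z^k)_{hG}\longrightarrow BG
\end{equation}
is a mod $2$ homology equivalence.

\begin{rmk}
The first of these bundles is the extension of localities mentioned in the introduction. The space $Z_{hL}$ is equivalent to the nerve of the transporter category of $L$ on its nontrivial $2$-subgroups. By \cite[Theorem A.5]{Gonzalez}, it is therefore equivalent to the nerve of the associated locality $\LL$. Homomorphisms of partial groups $\LL\to U(3)$ are representations of $\pi_1(Z_{hL})=\Sigma_4*_{W_0}\Sigma_4$. Such a representation is obtained by gluing two copies of the rotation representation of $\Sigma_4$ along $\alpha_0\oplus\alpha_1$. Rescaling one summand in the gluing gives a circle of representations, parametrized by the flat line bundles over $Y$. The next proof carries out this construction for arbitrary bundles over $Y^k$.
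\end{rmk}

\begin{prop}\label{converse}
Let $M$ be a $C$-vector bundle over $Y^k$ whose fibre at $y_x$ is $m\lambda^{f(x)}$, for all $x$. Then $m\rho_f$ is realizable.
\end{prop}

\begin{proof}
\textbf{Step 1.} A bundle over $Z$. On $W_0$, the character $\alpha$ takes the values $3$, $-1$ and $1$ on the elements of orders $1$, $2$ and $4$. So $\alpha|_{W_0}$ is the restriction of the rotation representation $\beta$ of $Q\cong\Sigma_4$. Gluing $H\times_W\alpha$ to $H\times_Q\beta$ along the edges gives an $H$-vector bundle $A$ over $Z$.

Parametrize the edge $gW_0$ by $t\in[0,1]$, from $gW$ to $gQ$. Consider the $H$-invariant open sets
$$U=\{t<1\}\qquad\text{and}\qquad U'=\{t>1/2\}.$$
The set $U$ retracts equivariantly onto $H/W$. So $A|_U=A_0\oplus A_1$, where $A_i$ has fibre $\alpha_i$ at the vertex $W$.

For $i=0,1$, define an $H$-map $\eta_i\colon Z\to Y$ as follows. On the edge $gW_0$, it runs linearly from $y_i$ to the vertex $\lambda(g)\in C\subseteq Y$ for $0\leq t\leq1/2$, and it is constant for $t\geq1/2$. This is well defined because $Q\leq L$. The maps $\eta_0$ and $\eta_1$ agree on $U'$. Denote their common restriction by $\eta_*$, and set $A_*=A|_{U'}$.

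\textbf{Step 2.} A bundle over $Z^k$. On an open set $U_1\times\dots\times U_k$, with each $U_j\in\{U,U'\}$, consider the $G$-vector bundle
$$\bigoplus_{(i_1,\dots,i_k)}(A_{i_1}\boxtimes\dots\boxtimes A_{i_k})\otimes(\eta_{i_1}\times\dots\times\eta_{i_k})^*M.$$
Here $i_j$ runs over $\{0,1\}$ if $U_j=U$, and $i_j=*$ if $U_j=U'$. Over $U\cap U'$ we have $A_*=A_0\oplus A_1$ and $\eta_0=\eta_1=\eta_*$. So the distributive law identifies these bundles on overlaps, compatibly on triple overlaps. They glue to a $G$-vector bundle $E$ over $Z^k$.

The vertex $(W,\dots,W)$ has stabilizer $S$, and the fibre of $E$ there is
$$\bigoplus_x(\alpha_{x_1}\boxtimes\dots\boxtimes\alpha_{x_k})\otimes M_{y_x}\cong m\rho_f.$$

\textbf{Step 3.} Passing to $BG$. Since (\ref{ample}) is a mod $2$ homology equivalence, the map $(Z^k)_{hG}\to BU(3^km)^\wedge_2$ defined by $E$ factors through $BG$ up to homotopy. By Step 2, the resulting map extends $B(m\rho_f)$. Now apply Lemma \ref{local}.
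\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmC}]
The conditions are necessary by Corollary \ref{quadratic} and the proof of Theorem \ref{ThmA}. To prove that they are sufficient, we construct bundles $M$ as in Proposition \ref{converse}.

The space $Y^j/Y'$, with $Y'$ defined as in the proof of Lemma \ref{cube}, is the one-point compactification of $\mathbb{R}^j$ with the antipodal action. The origin is the image of $(y_1,\dots,y_1)$. An odd map $S^{j-1}\to U(m)$ is an equivariant clutching function for a bundle over this sphere, with fibre $m\lambda$ at the origin and trivial fibre at infinity. The pullback of this bundle to $Y^j$ has fibre $m\lambda^{x_1\cdots x_j}$ at $y_x$.

For $j=1,2$ there are odd maps $S^{j-1}\to U(1)$. Pulling back along projections, we obtain a line bundle over $Y^k$ for each monomial of degree $1$ or $2$. The constant function $1$ corresponds to $Y^k\times\lambda$. Tensor products of these give all polynomials of degree at most $2$, and (i) follows.

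For (ii), choose pairwise anticommuting Hermitian matrices $\Gamma_1,\dots,\Gamma_{2r+1}$ of size $2^r$ with $\Gamma_i^2=1$. These exist by the representation theory of complex Clifford algebras \cite{ABS}. The map $v\mapsto\sum_iv_i\Gamma_i$ is an odd map $S^{2r}\to U(2^r)$. Hence $2^r\rho_f$ is realizable, and so is every multiple of it.
\end{proof}

\section{Applications}\label{Sapp}

We finish by restating Theorem \ref{ThmA} in terms of $K$-theory.

\begin{proof}[Proof of Corollary \ref{CorB}]
Let $G$, $S$ and $\rho$ be as in Theorem \ref{ThmA}. For $g\in G$, choose a conjugate $g'\in S$ of the $p$-part of $g$, and set $\vartheta(g)=\rho(g')$. This is a well defined class function because $\rho$ is stable.

A nilpotent subgroup of $G$ is a product $P\times B$ of a $p$-group and a $p'$-group. On it, $\vartheta$ is the character of a representation of $P$, inflated to $P\times B$. By Brauer's characterization of characters, $\vartheta$ is a virtual character of $G$. For $j>\dim\vartheta$, the element $\Lambda^j\vartheta$ vanishes on all cyclic subgroups, and so it is zero. This proves (i).

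Suppose that $\vartheta=[E]-d$ in $K(BG)$. Adding a trivial bundle to $E$, we may assume that $d\geq0$. By Theorem \ref{DZ}, the bundle $E|_{BS}$ comes from a representation $\tau$ of $S$. The map $R(S)\to K(BS)$ is injective because $S$ is a $p$-group \cite{Atiyah}. Hence $\tau\cong\rho\oplus\C^d$. So $\rho\oplus\C^d$ is realizable, which contradicts Theorem \ref{ThmA}.
\end{proof}

\end{document}
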